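\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\pS}{\mathbf{p}S}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\sqrt{\varrho}^{-1}}
\newcommand{\oX}{\mathrm{X}}
\newcommand{\oY}{\mathrm{Y}}
\newcommand{\hY}{\widehat{\mathrm{Y}}}
\newcommand{\oK}{\mathrm{K}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
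\DeclareMathOperator{\Gl}{Gl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Koszul duality as half rotation]{Koszul duality as half rotation for arbitrary graded gentle and skew-gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Koszul functor of any graded gentle algebra, and of any graded skew-gentle algebra in characteristic different from two, acts on curves with local systems by the half rotation and an explicit sign. Neither smoothness nor properness is assumed. The curves account for all objects of the perfect and of the finite-dimensional derived category. The Koszul functor exchanges these two categories exactly when the algebra is finite-dimensional in each degree.
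\end{abstract}

\keywords{Koszul duality, half rotation, graded skew-gentle algebras, orbifold surfaces}
\maketitle

\section*{Introduction}

Derived categories of gentle algebras are governed by curves on surfaces. For a homologically smooth graded gentle algebra, Haiden--Katzarkov--Kontsevich \cite{HKK} identified the perfect derived category with a topological Fukaya category and classified its indecomposable objects by curves with local systems, see also \cite{LP}. Opper--Plamondon--Schroll \cite{OPS} gave such a model for finite-dimensional graded gentle algebras. Skew-gentle algebras have similar models on surfaces with orbifold points, cf. \cite{AB,Am,AP,BSW1,CK,LSV,QZZ}.

In these models, Koszul duality \cite{BGS,Ke} corresponds to passing to the dual arc system \cite{OPS,LSV}, see also \cite{CJS,BSW2}. Li--Qiu--Zhou \cite{LQZ} lifted this from the algebras to the functor: for a graded gentle algebra that is smooth and finite-dimensional, the Koszul functor acts on arcs by a half rotation. In \cite[Appendix C]{OPS}, the Koszul functor between a smooth graded gentle algebra and its finite-dimensional dual is used to transfer the classification of \cite{HKK}, and the role of completion is made explicit. Booth--Goodbody--Opper \cite{BGO} proved that the simple modules generate the finite-dimensional derived category of a finite-dimensional graded gentle algebra. They also showed that the perfect and finite-dimensional derived categories determine each other when the algebra is smooth and finite-dimensional in each degree. In these results on the functor, the algebra is gentle, and it is smooth or finite-dimensional.

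Here we drop these hypotheses. Let $\Lambda$ be any graded gentle or skew-gentle algebra. Its surface may have open punctures (when $\Lambda$ is infinite-dimensional), closed punctures (when $\Lambda$ is not smooth) and orbifold points, all at once. The derived endomorphism algebra of the sum $S$ of the simple modules is the completion $\Lambda^*$ of the quadratic dual $\Lambda^!$, and the Koszul functor is
\[
\oK=\mathbf{R}\Hom_\Lambda(S,-)\colon\cD(\Lambda)\to\cD(\Lambda^*).
\]
We attach a dg $\Lambda$-module $\oX(\sigma,L)$ to each $\bM$-curve $\sigma$ with a local system $L$, and dually a dg $\Lambda^*$-module $\hY(\eta,L)$ to each $\bY$-curve $\eta$. Curves include arcs, tagged arcs, spiralling arcs and loops (Definition~\ref{def:curve}). We extend the half rotation $\hr$ of \cite{LQZ} to them by letting it exchange ends at punctures with spirals. Our main result is as follows.

\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:A}
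For every $\bM$-curve $\sigma$ with a local system $L$, there is a homotopy equivalence
\[
\oK(\oX(\sigma,L))\simeq\hY(\hr\sigma,L\otimes\kappa_\sigma),
\]
where $\kappa_\sigma$ is the rank one local system of signs in Definition~\ref{def:kappa}. Thus the following diagram commutes up to isomorphism.
\[
\xymatrix@C=3pc{
\{\bM\text{-curves with local systems}\}\ar[r]^-{\oX}\ar[d]_{(\hr,\ -\otimes\kappa)}&\cD(\Lambda)\ar[d]^{\oK}\\
\{\bY\text{-curves with local systems}\}\ar[r]_-{\hY}&\cD(\Lambda^*)
}
\]
\end{introthm}

For arcs on a surface without punctures and orbifold points, this is the main theorem of \cite{LQZ}. The next result shows that Theorem~\ref{thm:A} computes $\oK$ on every object of the perfect derived category $\per\Lambda$, and on every object of the category $\pvd\Lambda$ of dg modules with finite-dimensional total cohomology.

\begin{introthm}[Theorems~\ref{thm:per} and~\ref{thm:pvd}]\label{thm:B}
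Every object of $\per\Lambda$ or of $\pvd\Lambda$ is isomorphic to a finite direct sum of objects $\oX(\sigma,L)$ with $L$ of finite rank.
\end{introthm}

Finally, we determine when $\oK$ is a duality.

\begin{introthm}[Theorem~\ref{thm:equiv}]\label{thm:C}
The functor $\oK$ is faithful on $\per\Lambda$ if and only if $\Lambda$ is finite-dimensional in each degree, if and only if $\pvd\Lambda=\thick(S)$. In this case, it restricts to equivalences
\[
\per\Lambda\simeq\pvd\Lambda^*,\qquad\pvd\Lambda\simeq\per\Lambda^*.
\]
\end{introthm}

Theorem~\ref{thm:B} is known for smooth gentle algebras \cite{HKK}, for finite-dimensional gentle algebras \cite{OPS,BGO}, and for perfect objects over finite-dimensional non-positively graded skew-gentle algebras \cite{QZZ}. Our proof uses the gluing method of Burban--Drozd \cite{BD} and a matrix problem close to the nets of \cite{HKK}. Two questions are not settled here. We do not treat orbifold points in characteristic two, and we do not describe the action of $\oK$ on morphisms in terms of intersections.

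Section~\ref{sec:surf} sets up the surfaces, the algebras and the half rotation. In Section~\ref{sec:model}, we construct the modules $\oX(\sigma,L)$ and describe the perfect objects. Theorem~\ref{thm:A} is proved in Section~\ref{sec:koszul}, and the remaining statements are deduced from it in Section~\ref{sec:app}.

\subsection*{Conventions}
We work over a field $\kk$, and assume $\operatorname{char}\kk\neq2$ only if there are orbifold points. Paths are read from left to right. Graded algebras are dg algebras with zero differential. Modules are right modules, so differentials commute with the action. Products and completions are taken in graded vector spaces.

\section{Graded marked surfaces and graded skew-gentle algebras}\label{sec:surf}

\subsection{Surfaces and algebras}
A \emph{graded marked surface} is a compact oriented surface $\bS$, possibly without boundary, together with
\begin{itemize}
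\item disjoint finite sets $\bM$ and $\bY$ of \emph{open} and \emph{closed} marked points, which both meet each boundary component and alternate along it,
\item a finite set of further interior points, the \emph{orbifold points} of order two, and
\item a line field on the complement of the interior marked points, which are called \emph{punctures}.
\end{itemize}
Near an orbifold point, everything is understood in the local double cover. Gradings of curves, their shifts, and the index of a transverse crossing $z$ are as in \cite{HKK} and \cite[Sec.~1]{LQZ}. We have
\begin{equation}\label{eq:ind}
\begin{gathered}
\ind_z(\sigma,\sigma')+\ind_z(\sigma',\sigma)=1,\\
\ind_z(\sigma[k],\sigma'[l])=\ind_z(\sigma,\sigma')+k-l,
\end{gathered}
\end{equation}
and $\ind_z(\sigma,\sigma')=0$ if $\sigma'$ is a small clockwise rotation of the graded curve $\sigma$ about $z$.

\begin{definition}
Two finite families of graded simple arcs $\bA=\{\gamma_i\}$ and $\bA^*=\{\eta_i\}$ are \emph{dual arc systems} if the following hold.
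\begin{itemize}
\item The ends of $\gamma_i$ lie in $\bM$ and those of $\eta_i$ in $\bY$, with one exception. For each orbifold point there is exactly one $i$, called \emph{special}, such that $\gamma_i$ and $\eta_i$ have one end there. Their other ends are marked points.
\item Away from the marked points, the only intersections are one crossing $Z_i$ of $\gamma_i$ with $\eta_i$ for each $i$, and $\ind_{Z_i}(\gamma_i,\eta_i)=0$. For special $i$, it is the orbifold point.
\item The arcs cut $\bS$ into quadrilaterals $mZ_iyZ_j$ and triangles $mZ_iy$ whose side $my$ lies on the boundary, where $m\in\bM$ and $y\in\bY$. Every marked point is a vertex.
\end{itemize}
\end{definition}

We fix such a pair. Let $\cH$ be the set of half-arcs into which the points $Z_i$ divide the arcs $\gamma_i$. Write $\bar h$ for the other half of the arc of $h$, with $\bar h=h$ for special arcs. Write $h^+$ for the next half-arc anticlockwise around the open point of $h$, if there is one, and $h^{+j}$ for the iterates. When $h^+$ exists, the half-arcs $h$ and $h^+$ bound a quadrilateral $Q_h$.

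\begin{definition}\label{def:alg}
The graded algebra $\Lambda$ is generated over $E=\bigoplus_{h\in\cH}\kk e_h$ by arrows $\eps_h\colon h\to\bar h$ and $a_h\colon h\to h^+$, subject to
\[
\eps^2=1,\qquad a\eps a=0,\qquad\text{where }\eps=\sum\eps_h,\quad a=\sum a_h.
\]
The degrees are $|\eps_h|=0$ and $|a_h|=\ind(h^+,\alpha)-\ind(h,\alpha)$, where $\alpha$ is a small graded arc around the open point that crosses $h$ and $h^+$.
\end{definition}

Let $R=E\oplus E\eps$, a semisimple algebra, and let $G=\{1,\eps\}$. Let $B$ be the subalgebra generated by $E$ and $a$. It is the path algebra of a disjoint union of linearly oriented quivers and oriented cycles. Denote its arrow ideal by $\fn$. Then
\begin{equation}\label{eq:basis}
\Lambda=R\oplus J,\qquad J=R\otimes_E\fn\otimes_ER,
\end{equation}
and we put $S=\Lambda/J$. The cycles of $B$ correspond to the open punctures. The \emph{degree} of an open puncture is the degree of its cycle; up to sign, it is the winding number.

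\begin{remark}
If $h\neq\bar h$, then $\eps_h$ is an isomorphism between $h$ and $\bar h$. Deleting one of them gives the Morita equivalent algebra usually attached to $\bA$. At a special arc, $(e_h+\eps_h)/2$ is the idempotent loop of a skew-gentle algebra. Every graded gentle or skew-gentle algebra, finite-dimensional or not, arises in this way, cf. \cite{OPS,PPP,AB,LSV}. Indeed, its quiver provides a set $\cH$ with an involution, a partial injection $h\mapsto h^+$ and degrees $|a_h|$. One glues the quadrilaterals $Q_h$, attaches triangles to the remaining sides, and chooses the line field on each piece.
\end{remark}

All definitions have a dual version, in which $(\bM,\bA,\bA^*)$ is replaced by $(\bY,\bA^*,\bA[1])$. We give the label $h$ also to the half of $\eta_i$ that follows $h$ anticlockwise at $Z_i$. Going anticlockwise around its closed vertex, $Q_h$ leads from the side labelled $h^+$ to the side labelled $\bar h$. Hence the dual algebra $\Lambda^!$ is generated over $R$ by arrows
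\begin{equation}\label{eq:dual}
c_h\colon h^+\to\bar h,\qquad\text{with}\qquad c\eps c=0,\quad c=\sum c_h.
\end{equation}
We have $|c_h|=1-|a_h|$ by the index computation in a quadrilateral \cite[Sec.~1]{LQZ}. Let $\Lambda^!_k$ be the part of $\Lambda^!$ with $k$ letters $c$, let $J^!=\bigoplus_{k\ge1}\Lambda^!_k$, and let $\Lambda^*=\prod_k\Lambda^!_k$. If no closed puncture has degree zero, then $\Lambda^*=\Lambda^!$. We also write $S$ for $R$ as a module over $\Lambda^!$ or $\Lambda^*$.

\subsection{Curves and the half rotation}

\begin{definition}\label{def:curve}
An \emph{$\bM$-curve} is a graded loop or arc whose interior avoids the marked points and orbifold points. Each end of an arc is a point of $\bM$, an orbifold point, or an infinite spiral, in either direction, around a closed puncture. Curves are taken up to homotopy in the orbifold with the punctures removed. We discard those that can be moved into arbitrarily small neighbourhoods of a point, except for loops around punctures. The \emph{$\bY$-curves} are defined dually.

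A \emph{local system} on a curve is a local system of vector spaces together with an involution of the stalk at each orbifold end. In rank one, these involutions are the usual tags.
\end{definition}

\begin{notations}\label{not:flags}
Put an $\bM$-curve $\sigma$ in minimal position with respect to $\bA^*$. A \emph{crossing} $z$ is an intersection with some $\eta_i$; orbifold ends are included. Its \emph{degree} is $n(z)=-\ind_z(\sigma,\eta_i)$. The germs of $\sigma$ at $z$ are its \emph{flags}. For a flag $t$ at $z$, put $n(t)=n(z)$, and let $\bar t$ be the other flag at $z$, with $\bar t=t$ at an orbifold end. The \emph{label} $h(t)$ is the half of $\gamma_i$ on the side to which $t$ points.

Each polygon cut out by $\bA^*$ contains one open point. A \emph{segment} of $\sigma$ between consecutive crossings runs anticlockwise around this point, from a flag $t'$ to a flag $t$, through $\ell\geq1$ quadrilaterals. So $h(t)=h(t')^{+\ell}$. We call $t$ the \emph{source}, $t'$ the \emph{target} and $\ell$ the \emph{length}. The remaining flags lead to an end in $\bM$ and are called \emph{free}. A crossing is a \emph{peak} if none of its flags is a source, a \emph{valley} if all of them are, and a \emph{slope} otherwise.

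The only $\bM$-curves without crossings are the loops around open punctures. Dually, by \eqref{eq:ind}, a crossing of a $\bY$-curve $\eta$ with $\gamma_i$ has degree $n^*(z)=\ind_z(\gamma_i,\eta)$.
\end{notations}

\begin{definition}
The \emph{half rotation} $\hr\sigma$ of a curve $\sigma$ is obtained by changing its ends as follows.
\begin{itemize}
\item An end on the boundary moves to the adjacent marked point, against the orientation of the boundary. Here the surface lies to the left of its boundary.
\item An end at a puncture becomes an anticlockwise spiral into that puncture.
\item A spiral becomes an end at its puncture.
\end{itemize}
Orbifold ends and loops are unchanged. The grading and any local system are carried along.
\end{definition}

The half rotation turns $\bM$-curves into $\bY$-curves and conversely. Without punctures, it is inverse to the operation $\sqrt\varrho$ of \cite{LQZ}. Every $\bY$-curve without spirals is the half rotation of an $\bM$-curve with no end at an open puncture.

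\begin{lemma}\label{lem:cross}
Let $\sigma$ be an $\bM$-curve that crosses $\bA^*$.
\begin{enumerate}
\item A segment of length $\ell$ with source $t$ and target $t'$ satisfies
\[
n(t)+1=n(t')+|e_{h(t')}a^\ell|.
\]
\item In minimal position, $\hr\sigma$ has the following crossings with $\bA$.
\begin{itemize}
\item One of degree $n(z)$ for each peak $z$ of $\sigma$.
\item One of degree $n(z)+1$ for each valley $z$ of $\sigma$.
\item A \emph{side crossing} $(t,j)$ of degree $n(t)+|e_{h(t)}a^j|$ on the half-arc $h(t)^{+j}$. Here either $t$ is the target of a segment of length $\ell$ and $1\le j<\ell$, or $t$ is free, $j\ge1$ and $h(t)^{+j}$ exists.
\end{itemize}
\item Direct each piece of $\hr\sigma$ so that it turns anticlockwise around the open points. Then each segment of $\hr\sigma$ runs from its source to its target, and it has length $r+1$ if it passes $r$ slopes of $\sigma$. The flag pointing in the direction of $t$ has label $h(\bar t)$ at a peak and $h(t)$ at a valley. At a side crossing on $h$, the incoming flag has label $h$ and the outgoing flag has label $\bar h$.
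\end{enumerate}
\end{lemma}

\begin{proof}
Move $\sigma$ close to the union of the arcs in $\bA$. At a crossing $z$ with $\eta_i$ it then runs parallel to $\gamma_i[-n(z)]$, and along each segment it follows a small circle around the open point. For special $i$ we do this in the double cover. On reaching the open point in the direction of a flag $t$, the curve turns clockwise if $t$ is a source and anticlockwise if $t$ is a target. The same picture describes $\hr\sigma$, which at a free flag turns anticlockwise until it reaches the boundary, or forever.

At a slope, the curve therefore stays on one side of $\gamma_i$. At a peak it is a small clockwise rotation of $\gamma_i[-n(z)]$, and at a valley a small anticlockwise one. By \eqref{eq:ind}, these crossings have degrees $n(z)$ and $n(z)+1$. Along a circle, the degree rises by $|a_h|$ from $h$ to $h^+$. Now push a segment across $\bA$ at both ends, as in a peak at its target and as in a valley at its source. This gives (1) and the degrees of the side crossings. A spiral of $\sigma$ eventually consists of slopes joined by segments of length one. So it eventually avoids $\bA$, as does the end that replaces it.

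Between consecutive crossings with $\bA$, the curve traverses quadrilaterals $Q_{h_1},\dots,Q_{h_{r+1}}$, each from the side $h_k$ to the side $h_k^+$. It passes from one to the next at a slope, so $h_{k+1}=\overline{h_k^+}$. By \eqref{eq:dual}, this piece runs clockwise around the closed point. It is thus a segment of length $r+1$, whose source has label $\bar h_1$ and whose target has label $h_{r+1}^+$. In particular there are no bigons, and (2) and (3) follow.
\end{proof}

\section{A geometric model for derived categories}\label{sec:model}

\subsection{The dg module of a curve}
For a dg $B$-module $N$, we make $N\otimes_ER$ a dg $\Lambda$-module by
\[
(y\otimes1)a=ya\otimes1,\qquad(y\otimes\eps)a=0.
\]

\begin{construction}\label{cons:X}
Let $\sigma$ be an $\bM$-curve that crosses $\bA^*$, with a local system $L$. For each flag $t$, let $L_t=L_te_{h(t)}$ be a copy of the stalk at its crossing, placed in degree $n(t)$. Then $V=\bigoplus_tL_t$ is a graded $R$-module, where $\eps\colon L_t\to L_{\bar t}$ is the identity of the stalk if $t\ne\bar t$ and the given involution if $t=\bar t$. Put $V_z=L_t+L_{\bar t}$ for the crossing $z$ of $t$.

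Define $\delta\colon V\to V\otimes_E\fn$ as follows. If $t$ is the source of a segment of length $\ell$ and $v\in L_t$, then $\delta(v)=\varphi(v)a^\ell$, where $\varphi$ is the parallel transport to the target. On the other $L_t$, we put $\delta=0$. Let $\oX(\sigma,L)=V\otimes_R\Lambda$, with differential
\begin{equation}\label{eq:d}
d(v\otimes x)=\sum_{g\in G}\delta(vg)\,gx.
\end{equation}
It has degree one by Lemma~\ref{lem:cross}\,(1). Its square is zero, because $\delta$ vanishes on targets and $a\eps a=0$.

If $\sigma$ is a loop around an open puncture, let $I$ be the sum of the stalks at its crossings with $\bA$, in the degrees $n^*$. Let $a$ act on $I$ by anticlockwise transport, and put $\oX(\sigma,L)=I\otimes_ER$ with zero differential.

The dual construction gives a dg $\Lambda^!$-module $\oY(\eta,L)$ for each $\bY$-curve $\eta$. Its $J^!$-adic completion is the dg $\Lambda^*$-module $\hY(\eta,L)$. For a loop around a closed puncture, $\hY(\eta,L)=0$.
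\end{construction}

These are the usual string and band complexes. If $\sigma$ is an arc without spirals and $L$ has finite rank, then $\oX(\sigma,L)$ is a finite iterated extension of shifted summands of $\Lambda$, hence perfect. In general it need not be K-projective, and we never assume that it is.

Let $\sigma$ cross $\bA^*$. By \eqref{eq:basis}, $\oX(\sigma,L)=V\oplus(V\otimes_E\fn\otimes_ER)$. It contains the dg submodule
\[
T=\bigoplus_{t\text{ a source}}\bigl(L_t\fn\oplus\delta(L_t)\fn\bigr)\otimes_ER,
\]
which is acyclic, since $\delta$ maps $L_t\fn$ bijectively to $\delta(L_t)\fn$. The quotient is
\[
\oX^{\red}=V\oplus(U\otimes_ER),\qquad U=\bigoplus L_ta^j.
\]
Here $t$ runs over the flags that are not sources, with $1\le j\le\ell$ for a target of length $\ell$ and $j\geq1$ for a free flag. For a target $t'$ of length $\ell$, we call $L_{t'}a^\ell\otimes_ER$ the \emph{last term} of its segment. Write $V_z^-$ for $V_z$ with the action of $\eps$ negated.

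\begin{lemma}\label{lem:coh}
The cohomology of $\oX(\sigma,L)$ is the graded $R$-module
\[
W=\bigoplus_{z\text{ a peak}}V_z\ \oplus\bigoplus_{z\text{ a valley}}V_z^-[-1]\ \oplus\bigoplus_{(t,j)\text{ a side crossing}}L_ta^j\otimes_ER .
\]
So it has one summand for each crossing of $\hr\sigma$ with $\bA$.
\end{lemma}

\begin{proof}
The differential of $\oX^{\red}$ vanishes on $U\otimes_ER$. It maps $V_z$ into the last terms of the segments whose source is at $z$. For a peak it is zero. For a slope with source $t$, it is the isomorphism $vg\mapsto\varphi(v)a^\ell\otimes g$, where $v\in L_t$ and $g\in G$. For a valley, $\varphi$ identifies the sum of these last terms with $V_z\otimes_ER$, up to shift, and then $d(v)=v\otimes1+v\eps\otimes\eps$. This map is injective. Its cokernel is $V_z^-$, via $v\otimes1\mapsto v$ and $v\otimes\eps\mapsto-v\eps$.
\end{proof}

A \emph{weight grading} on a dg $\Lambda$-module is an additional $\mathbb Z$-grading that is preserved by $d$ and $R$ and is raised by one by $a$. If $\sigma$ is an arc, then $\oX(\sigma,L)$ and $\oX^{\red}$ have one: give the source of each segment of length $\ell$ the weight of its target plus $\ell$.

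\begin{lemma}\label{lem:weight}
A weight graded dg $\Lambda$-module $M$ with finite-dimensional cohomology lies in $\thick(S)$. If its cohomology has a single weight, then $M\cong H^*(M)$ in $\cD(\Lambda)$, with $J$ acting as zero. The same holds in $\cD(\Lambda^*)$ for modules killed by a power of $J^!$.
\end{lemma}

\begin{proof}
The parts $M_{\ge w}$ are dg submodules, and their successive quotients are complexes of $R$-modules. Moreover, $M_{\geq w}$ is acyclic when $w$ is above all weights of $H^*(M)$, and $M/M_{\geq w}$ is acyclic when $w$ is at most the lowest one.
\end{proof}

\subsection{Perfect objects}
Let $N$ be a dg $B$-module, $V$ a complex of $R$-modules and $\theta\colon V\to N/N\fn$ an $E$-linear chain map. Following \cite{BD}, we form the dg $\Lambda$-module
\[
\Gl(N,V,\theta)=\Bigl\{(y,v)\in(N\otimes_ER)\oplus V\ \Big|\ y\equiv\sum_{g\in G}\theta(vg)\otimes g\pmod{N\fn\otimes_ER}\Bigr\}.
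\]
It is functorial in the triple, and it is an extension of $V$ by $N\fn\otimes_ER$. If $N=V\otimes_EB$ has a differential $\delta$ with image in $N\fn$, then $\Gl(N,V,\id)$ is $V\otimes_R\Lambda$ with the differential \eqref{eq:d}.

We call such an $N$ \emph{standard} if $V$ is finite-dimensional and has a decomposition into graded $E$-modules
\[
V=V_0\oplus\bigoplus_{\ell\geq1}(V_{s_\ell}\oplus V_{t_\ell})
\]
with the following properties. The map $\delta$ vanishes on $V_0$ and on each $V_{t_\ell}$. On $V_{s_\ell}$ it is injective and equals $v\mapsto\varphi(v)a^\ell$, for a bijection $\varphi\colon V_{s_\ell}\to V_{t_\ell}$.

We use the classification of modules over clannish algebras in the following form. It goes back to \cite{BR,CB}.

\begin{theorem}[{\cite[Main Theorem]{BC}}]\label{thm:clan}
Consider a finite quiver with some special loops $s$ subject to $s^2=1$, where $\operatorname{char}\kk\ne2$ if there are any, and with some zero relations of length two among the ordinary arrows. Assume that at most two arrows start and at most two arrows end at each vertex. Assume also that each ordinary arrow can be followed by at most one arrow, and preceded by at most one arrow, without forming a zero relation. Then every finite-dimensional representation is a direct sum of string and band modules.

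In particular, it is a direct sum of subspaces, called \emph{blocks}, each lying at one vertex, with the following property. Each arrow either kills a block or maps it isomorphically onto a block, and distinct blocks that are not killed have distinct images.
\end{theorem}

\begin{proposition}\label{prop:split}
If $N=V\otimes_EB$ is standard and $V$ is a graded $R$-module, then $\Gl(N,V,\id)$ is isomorphic to a finite direct sum of modules $\oX(\sigma,L)$, where $\sigma$ crosses $\bA^*$ and has no spirals, and $L$ has finite rank.
\end{proposition}

\begin{proof}
Order the types by $t_1<t_2<\dots<0<\dots<s_2<s_1$, and put $F_\alpha=\bigoplus_{\beta\leq\alpha}V_\beta$. This filters each homogeneous piece $V^ne_h$, and $\varphi$ identifies pairs of subquotients. We encode these data as a representation of a quiver with the following vertices.
\begin{itemize}
\item The spaces $V^ne_h$. We identify $V^ne_h$ with $V^ne_{\bar h}$ through $\eps$ if $h\neq\bar h$, and we regard $\eps$ as a special loop if $h=\bar h$.
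\item A separate copy of each step $F_\alpha^ne_h$.
\item One vertex for each pair of identified subquotients.
\end{itemize}
The ordinary arrows are the successive inclusions and the projections onto the subquotients. An inclusion into a step, followed by the projection from that step, is a zero relation. The hypotheses of Theorem~\ref{thm:clan} hold.

So $V$ is a direct sum of homogeneous blocks which are permuted by $\eps$, and each $F_\alpha$ is a sum of blocks. Let $V'_\alpha$ be the sum of the blocks that lie in $F_\alpha$ but in no earlier step. Then $V'_\alpha$ maps isomorphically onto the subquotient of type $\alpha$, and $\varphi$ matches the images of the blocks.

Let $u$ be the automorphism of $V$ that maps each $V_\alpha$ to $V'_\alpha$ and induces the identity on the subquotients. It is a product of maps $\id+f$, where $f\colon V_\alpha\to V_\beta$ is $E$-linear of degree zero and $\beta<\alpha$. Each such $f$ lifts to a chain map $\tilde f\colon N\to N$ with $\tilde f^2=0$. Namely, let $\tilde f=f$ on $V_\alpha$, and let $\tilde f=0$ on the other summands of $V$, with two exceptions:
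\begin{align*}
\tilde f(\varphi^{-1}v)&=\varphi^{-1}(fv)\,a^{\ell-j}&&\text{if }(\alpha,\beta)=(t_\ell,t_j)\text{ and }v\in V_\alpha,\\
\tilde f(\varphi v)&=\varphi(fv)\,a^{\ell-j}&&\text{if }(\alpha,\beta)=(s_j,s_\ell)\text{ and }v\in V_\alpha.
\end{align*}
In both cases $j<\ell$, so $\tilde f\equiv f$ modulo $\fn$. Hence $u$ lifts to an automorphism of the dg module $N$. After transporting the $R$-structure and the blocks along it, we may assume that $V'_\alpha=V_\alpha$.

Now $\eps$ permutes the blocks, and $\varphi$ pairs the blocks of type $s_\ell$ with those of type $t_\ell$. Regard the blocks as flags and these pairs as segments, and join the segments according to $\eps$. This gives finitely many arcs and loops in minimal position. They are graded, because the identity in Lemma~\ref{lem:cross}\,(1) holds, and $\eps$ and $\varphi$ define local systems on them. By \eqref{eq:d}, $\Gl(N,V,\id)$ is the direct sum of their modules.
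\end{proof}

\begin{theorem}\label{thm:per}
Every object of $\per\Lambda$ is isomorphic to a finite direct sum of objects $\oX(\sigma,L)$, where $\sigma$ has no spirals and $L$ has finite rank.
\end{theorem}

\begin{proof}
Make $\Pi=R\otimes_EB$ a $\Lambda$-$B$-bimodule by $a(1\otimes b)=1\otimes ab$ and $a(\eps\otimes b)=0$. It is finitely generated projective over $B$. Let $M$ be a semi-free perfect dg $\Lambda$-module. Then $N=M\otimes_\Lambda\Pi$ is a K-projective perfect dg $B$-module, and $N/N\fn=M/MJ=:V$. The map
\[
M\to\Gl(N,V,\id),\qquad m\mapsto\Bigl(\sum_{g\in G}(mg\otimes1)\otimes g,\ m+MJ\Bigr)
\]
is an isomorphism of dg modules. Indeed, it is bijective for $\Lambda$ by \eqref{eq:basis}, hence for every graded free module.

Since $B$ is graded hereditary and noetherian, $N$ is isomorphic in $\cD(B)$ to the finitely generated graded module $H^*(N)$. Such a module is a direct sum of shifts of modules $e_hB$ and $e_hB/e_h\fn^\ell$, and of a finite-dimensional module $I$ on which $a$ acts bijectively. So there is a quasi-isomorphism $f\colon N\to N_0\oplus I$ with $N_0$ standard. As $I\otimes^{\mathbf L}_BE=0$, it induces quasi-isomorphisms $V\to N_0/N_0\fn$ and $N\fn\to N_0\fn\oplus I$.

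Choose an $R$-linear quasi-isomorphism $\theta\colon H^*(V)\to V$. We obtain quasi-isomorphisms
\[
M\longleftarrow\Gl(N,H^*(V),\theta)\longrightarrow\Gl(N_0,H^*(V),f\theta)\oplus(I\otimes_ER).
\]
The map $f\theta\colon H^*(V)\to N_0/N_0\fn$ is bijective, since both sides have zero differential. So Proposition~\ref{prop:split} applies to the first summand. The module $I$ is supported on the cycles of $B$ of degree zero, so the second summand comes from loops around open punctures.
\end{proof}

\section{A geometric realization of Koszul duality}\label{sec:koszul}

\subsection{The Koszul functor}
For a dg $\Lambda$-module $M$, put $M\hot\Lambda^!=\prod_kM\otimes_R\Lambda^!_k$, and define
\begin{equation}\label{eq:theta}
\Theta(m\otimes x)=(-1)^{|m|}\sum_{g\in G}mga\otimes c\eps gx.
\end{equation}
This map is well defined over $R$, has degree one and anticommutes with $d\otimes1$. Also $\Theta^2=0$, because each of its terms contains $a\eps a$ or $c\eps c$. Let $\oK(M)$ be the dg $\Lambda^*$-module $M\hot\Lambda^!$ with differential $d\otimes1+\Theta$.

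The next statement is standard Koszul duality, cf. \cite{BGS,Ke,Po}. We include the argument for our setting.

\begin{proposition}\label{prop:K}
\leavevmode
\begin{enumerate}
\item There is a K-projective resolution $\pS$ of $S$ with a left $\Lambda^*$-action such that $\oK=\cHom_\Lambda(\pS,-)$ and $\Lambda^*\to\cHom_\Lambda(\pS,\pS)$ is a quasi-isomorphism. So $\oK$ is the Koszul functor, and it restricts to an equivalence $\thick(S)\simeq\per\Lambda^*$.
\item Let $(i,p,s)$ be an $R$-linear contraction of $M$ onto $H^*(M)$, with $1-ip=ds+sd$. Then $\oK(M)$ is homotopy equivalent to $H^*(M)\hot\Lambda^!$ with the differential
\begin{equation}\label{eq:hpl}
\sum_{k\geq0}p\,(-\Theta s)^k\,\Theta\, i .
\end{equation}
In particular, $\oK$ sends quasi-isomorphisms to homotopy equivalences.
\item If $\oK(M)$ and $\oK(M')$ are homotopy equivalent, then $M\cong M'$ in $\cD(\Lambda)$.
\end{enumerate}
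\end{proposition}

\begin{proof}
(1) Let $\pS=\bigoplus_k\Hom_\Lambda(\Lambda\otimes_R\Lambda^!_k,\Lambda)$ be the continuous left $\Lambda$-linear dual of the dg bimodule $\oK(\Lambda)$. Its differential lowers $k$ by one, so it is K-projective, and $\cHom_\Lambda(\pS,M)=\oK(M)$. Its term $k=0$ is $\Lambda$. Its term $k\geq1$ has two copies of $e_h\Lambda$ for each nonzero path $e_hc^k$. Up to signs, the differential is left multiplication by $\eps a$, and by $a$ and $\eps a$ in the last step. Now $J=a\Lambda\oplus\eps a\Lambda$, and the kernel of left multiplication by $a_h$ on $e_{h^+}\Lambda$ is $e_{h^+}\eps a\Lambda$. So $\pS$ resolves $S$. Finally, $\cHom_\Lambda(\pS,\pS)\to\oK(S)=\Lambda^*$ is a quasi-isomorphism.

(2) Contractions exist because $R$ is semisimple. The homological perturbation lemma applies, since $\Theta$ raises the complete filtration by $k$. For the last claim, apply it to an acyclic cone.

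(3) Every element of $\pS$ is killed by a power of $J^!$. Hence $\oK(M)\otimes_{\Lambda^*}\pS=M\otimes_\Lambda\mathcal P$, where $\mathcal P=\oK(\Lambda)\otimes_{\Lambda^*}\pS$ has underlying bimodule $\Lambda\otimes_R\pS$ and is K-projective on the left. The evaluation map $\mathcal P\to\Lambda$ preserves the total number of letters $a$ and $c$. Filtering by the number of letters $a$ in the left factor reduces it to $\pS\to S$, and this filtration is finite for each total. So evaluation is a quasi-isomorphism, hence a homotopy equivalence of left modules. Therefore $\oK(M)\otimes_{\Lambda^*}\pS\cong M$ in $\cD(\Lambda)$. The functor $-\otimes_{\Lambda^*}\pS$ preserves homotopy equivalences.
\end{proof}

\subsection{The main theorem}

\begin{definition}\label{def:kappa}
For an $\bM$-curve $\sigma$, we define a rank one local system $\kappa_\sigma$ as follows.
\begin{itemize}
\item If $\sigma$ is an arc, then $\kappa_\sigma$ is constant. Its involution is $-1$ at an orbifold end that is a valley, and $+1$ at one that is a peak.
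\item If $\sigma$ is a loop, then $\kappa_\sigma$ has monodromy $(-1)^{\nu}$, where
\[
\nu=\sum_{\gamma\in\bA}\ \sum_{z\in\gamma\cap\sigma}\ind_z(\gamma,\sigma)+\sum_{\eta\in\bA^*}\ \sum_{z\in\eta\cap\sigma}\ind_z(\eta,\sigma).
\]
Each of the two sums is computed in minimal position.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
For every $\bM$-curve $\sigma$ with a local system $L$, there is a homotopy equivalence of dg $\Lambda^*$-modules
\[
\oK(\oX(\sigma,L))\simeq\hY(\hr\sigma,L\otimes\kappa_\sigma).
\]
\end{theorem}

\begin{proof}
First suppose that $\sigma$ crosses $\bA^*$. By Proposition~\ref{prop:K}\,(2), we may replace $\oX(\sigma,L)$ by $\oX^{\red}$. For $u\in U$, we write $u$ also for $u\otimes1$. By \eqref{eq:theta}, we have
\[
\Theta(w\otimes x)=\sum_{g\in G}\vartheta(wg)\,gx\qquad(w\in\oX^{\red}),
\]
where, for $v\in V$ and $u\in U$,
\begin{equation}\label{eq:step}
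\vartheta(v\eps)=(-1)^{|v|}\,va\otimes c,\qquad\vartheta(u\eps)=(-1)^{|u|}\,ua\otimes c,\qquad\vartheta(u)=0.
\end{equation}
In $\oX^{\red}$, we have $va=0$ if $v\in L_t$ for a source $t$, and $ua=0$ if $u$ lies in a last term. So $\Theta$ vanishes on the last terms, and on $V_z$ for each valley $z$.

We take the contraction onto $W$ given by the proof of Lemma~\ref{lem:coh}.
\begin{itemize}
\item On the summands belonging to peaks and side crossings, $i$ and $p$ are the identity and $s=0$.
\item For a slope $z$, the map $p$ kills $V_z$ and the corresponding last term, and $s$ is the inverse of $d$ on that last term.
\item For a valley $z$, the map $p$ is the cokernel map on the corresponding last terms, $i$ is an $R$-linear section of it, and $s$ maps these last terms into $V_z$.
\end{itemize}
Thus $\Theta i$ vanishes on the summands of valleys, and $\Theta s$ vanishes except on the last terms belonging to slopes. If $z$ is a slope with source $t$ and $v\in L_t$, then $va=0$ gives
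\begin{equation}\label{eq:slope}
-\Theta s\bigl(\varphi(v)a^\ell\otimes x\bigr)=-\Theta(v\otimes x)=(-1)^{n(z)+1}\,(v\eps)a\otimes cx .
\end{equation}

We now compare with Lemma~\ref{lem:cross}. The module $W$ is the sum of the stalks at the flags of $\hr\sigma$, with the right degrees and labels, as follows.
\begin{itemize}
\item At a peak, the flag pointing in the direction of $t$ carries $L_t\eps$.
\item At a valley, that flag carries $L_t$.
\item At a side crossing $(t,j)$, the incoming flag carries $L_ta^j$ and the outgoing flag carries $L_ta^j\eps$.
\end{itemize}
By \eqref{eq:step}, the map $\vartheta i$ is zero on the incoming flags. It moves the stalk at an outgoing flag forward through one quadrilateral and produces one letter $c$. If the curve then arrives at a slope, \eqref{eq:slope} moves the stalk through the next quadrilateral and produces another $c$. The process stops at the next crossing with $\bA$, where $p$ picks up the result. If there is no next crossing, because the curve reaches the boundary or spirals around a closed puncture, every term of \eqref{eq:hpl} is zero.

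Hence \eqref{eq:hpl} has the form \eqref{eq:d}. On the source of a segment of $\hr\sigma$ that passes $r$ slopes, it is given by $\pm c^{r+1}$ times the parallel transport, and it is zero on the other flags. By Lemma~\ref{lem:cross}\,(3), we get $\oK(\oX(\sigma,L))\simeq\hY(\hr\sigma,L')$. The local system $L'$ is obtained from $L$ by inserting the signs
\begin{itemize}
\item $(-1)^{n^*}$ at each source of $\hr\sigma$, by \eqref{eq:step},
\item $(-1)^{n(z)+1}$ at each slope $z$ of $\sigma$, by \eqref{eq:slope}, and
\item $-1$ in the action of $\eps$ at each valley, by Lemma~\ref{lem:coh}.
\end{itemize}

On an arc, the signs in the interior can be removed by rescaling stalks. Only those at orbifold ends remain, so $L'\cong L\otimes\kappa_\sigma$. On a loop, each peak carries two sources of $\hr\sigma$ of equal degree, each side crossing carries one, and each valley none. Also $n(z)+1=\ind_z(\eta_i,\sigma)$. So the monodromy is multiplied by $-1$ to the power
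\[
\sum_{\text{side crossings}}\ind_z(\gamma_i,\sigma)+\sum_{\text{slopes}}\ind_z(\eta_i,\sigma)+\#\{\text{valleys}\}.
\]
The sum $\nu$ consists of the first two sums here, together with an odd number $2n(z)+1$ for each peak and an even number $2n(z)+2$ for each valley. A loop has as many peaks as valleys. So again $L'\cong L\otimes\kappa_\sigma$.

Finally, let $\sigma$ be a loop around an open puncture. Then $\oK(I\otimes_ER)$ has the differential given by \eqref{eq:step} with $u\in I$. This is the differential of $\hY(\sigma,L)$ with the sign $(-1)^{n^*}$ inserted at each crossing with $\bA$. The product of these signs is $(-1)^\nu$.
\end{proof}

In most cases, the completion makes no difference in the derived category.

\begin{lemma}\label{lem:compl}
Let $\eta$ be a $\bY$-curve that crosses $\bA$. If $\eta$ has no end at a closed puncture of degree zero, then $\oY(\eta,L)\to\hY(\eta,L)$ is a quasi-isomorphism. If $\eta$ has no end at any closed puncture, then $\oY^{\red}$ is killed by a power of $J^!$, and $\hY(\eta,L)\cong\oY^{\red}$ in $\cD(\Lambda^*)$.
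\end{lemma}

\begin{proof}
The lengths of the segments of $\eta$ are bounded. Hence the closure of $T$ in $\hY(\eta,L)$ is still acyclic. The quotient by this closure is the completion of $\oY^{\red}$. In $\oY^{\red}$, the only summands $L_tc^j$ with unbounded $j$ come from the at most two free flags leading to closed punctures. If such a puncture has nonzero degree, only finitely many of these summands lie in each degree.
\end{proof}

\begin{example}
Let $\Lambda$ be the ungraded Kronecker algebra, and let $\sigma$ be the core loop of its annulus, with one peak and one valley. Then $\nu$ is odd, so the sign $\kappa_\sigma$ cannot be omitted. Concretely, for $\mu\neq0$, the cone of $b+\mu b'$ on the two arrows $b,b'$ is sent to a shift of the cone of $b'^*-\mu b^*$.
\end{example}

\section{Finite-dimensional objects and the Koszul equivalence}\label{sec:app}

\begin{theorem}\label{thm:pvd}
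Every object of $\pvd\Lambda$ is isomorphic to a finite direct sum of objects $\oX(\sigma,L)$, where $\sigma$ has no end at an open puncture and $L$ has finite rank.
\end{theorem}

\begin{proof}
Let $M\in\pvd\Lambda$ and $V=H^*(M)$. Let $B^*$ be the completion of the path algebra generated by $E$ and $c$, and write $\fn$ for its arrow ideal in this proof. By Proposition~\ref{prop:K}\,(2), $\oK(M)$ is homotopy equivalent to $V\otimes_R\Lambda^*$, with a differential determined by an $R$-linear map $d\colon V\to V\otimes_E\fn\otimes_ER$. Let $\delta$ be the component of $d$ at $1\in R$. By $R$-linearity, $d$ has the form \eqref{eq:d}. Since $c\eps c=0$, the equation $d^2=0$ says that $\delta$ is a differential on $N=V\otimes_EB^*$.

We claim that $N$ is isomorphic to a standard module. If $\delta\neq0$, let $\ell$ be maximal with $\delta(N)\subset N\fn^\ell$. Choose homogeneous elements $v\in Ne_{h'}$ and $w\in Ne_h\setminus N\fn$ with $\delta(v)=wc^\ell\neq0$. Right multiplication by $c^\ell$ is injective on $Ne_h$, so $\delta(w)=0$. It follows that $v$ and $w$ are linearly independent modulo $N\fn$. As $B^*$ is complete, they are part of a homogeneous basis of $N$.

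For any other basis vector $y$, the $w$-component of $\delta(y)$ is divisible by $c^\ell$. We remove it by subtracting from $y$ an element of $vB^*$. Then $\delta^2=0$ forces the $v$-component of $\delta(y)$ to vanish too. Thus $vB^*\oplus wB^*$ splits off, and the claim follows by induction.

A standard module is defined over the uncompleted path algebra. So the dual of Proposition~\ref{prop:split}, followed by completion, gives a homotopy equivalence
\[
\oK(M)\simeq\bigoplus_j\hY(\eta^j,L^j),
\]
where the finitely many $\bY$-curves $\eta^j$ have no spirals. Write $\eta^j=\hr\sigma^j$, where $\sigma^j$ has no end at an open puncture. By Theorem~\ref{thm:main}, $\oK(M)$ is homotopy equivalent to the image of $\bigoplus_j\oX(\sigma^j,L^j\otimes\kappa_{\sigma^j})$. Now apply Proposition~\ref{prop:K}\,(3).
\end{proof}

For an open puncture $m$, let $w_m\in B$ be the sum of the cycles that go twice around $m$, and put
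\[
\omega_m=w_m+\eps w_m\eps.
\]
Since $a\eps a=0$, this element is central, and $\omega_m\omega_{m'}=0$ for $m\ne m'$. Its degree is twice the degree of $m$. The algebra $\Lambda$ is a finitely generated module over the subalgebra generated by the $\omega_m$. Being central, $\omega_m$ acts on $\Ext^*_\Lambda(S,M)$ in the same way through $M$ as through $S$. Hence
\begin{equation}\label{eq:zero}
\oK(\omega_m\colon M\to M)\text{ induces zero on }H^*(\oK(M)).
\end{equation}
Dually, each closed puncture $y$ gives a central element $\omega_y$ of $\Lambda^!$.

\begin{corollary}\label{cor:gen}
An object $M\in\pvd\Lambda$ lies in $\thick(S)$ if and only if every $\omega_m$ acts nilpotently on $H^*(M)$. Moreover, $\pvd\Lambda^*=\thick_{\Lambda^*}(S)$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. If it holds, then no nonzero summand in Theorem~\ref{thm:pvd} comes from a loop around an open puncture. For any other loop, $\oX^{\red}$ is finite-dimensional and killed by a power of $J$, so it lies in $\thick(S)$. For arcs we use Lemma~\ref{lem:weight}.

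Now let $M\in\pvd\Lambda^*$. Each $\omega_y$ acts nilpotently on $H^*(M)$. This is clear if $|\omega_y|\neq0$, and otherwise it holds because the local ring $\kk[[\omega_y]]$ acts. By the dual of the first part, $M$ lies in $\thick(S)$ as a $\Lambda^!$-module. The bimodule $\Lambda^*/\Lambda^!$ is the direct sum of the $\Lambda^*\omega_y/\Lambda^!\omega_y$. On the summand for $y$, the element $\omega_y$ acts bijectively, whereas it kills $S$. Hence $S\otimes^{\mathbf L}_{\Lambda^!}(\Lambda^*/\Lambda^!)=0$. It follows that $S\otimes^{\mathbf L}_{\Lambda^!}\Lambda^*\cong S$ and $M\otimes^{\mathbf L}_{\Lambda^!}\Lambda^*\cong M$ in $\cD(\Lambda^*)$. So $M\in\thick_{\Lambda^*}(S)$.
\end{proof}

\begin{theorem}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}
\item No open puncture has degree zero, that is, $\Lambda$ is finite-dimensional in each degree.
\item $\pvd\Lambda=\thick(S)$.
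\item $\oK$ is faithful on $\per\Lambda$.
\item $\oK$ restricts to an equivalence $\thick(\Lambda\oplus S)\simeq\thick(\Lambda^*\oplus S)$.
\end{enumerate}
In this case, $\oK$ restricts to equivalences $\per\Lambda\simeq\pvd\Lambda^*$ and $\pvd\Lambda\simeq\per\Lambda^*$.
\end{theorem}

\begin{proof}
Suppose that an open puncture $m$ has degree zero. The cone of $\omega_m-1$ on $\Lambda$ is the module $\Lambda/(\omega_m-1)\Lambda$, which is nonzero, perfect and finite-dimensional. Since $\omega_m$ acts on it as the identity, it is not in $\thick(S)$, and it is killed by $\oK$ by \eqref{eq:zero}. So each of (2) and (3) implies (1). Clearly (4) implies (3), and (1) implies (2) by Corollary~\ref{cor:gen}. From now on we assume (1).

\emph{Full faithfulness.} Put $M'=\Lambda\oplus S$. Call $M$ \emph{good} if
\[
\mathbf R\Hom_\Lambda(M,M')\to\mathbf R\Hom_{\Lambda^*}(\oK M,\oK M')
\]
is a quasi-isomorphism. The good objects form a thick subcategory, which contains $S$ by Proposition~\ref{prop:K}\,(1). It suffices to show that $\Lambda$ is good.

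List the central elements as $\omega_1,\dots,\omega_r$. Let $M_0=\Lambda$, and let $M_j$ be the cone of $\omega_j$ on $M_{j-1}$. The Koszul complex $M_r$ is weight graded and has finite-dimensional cohomology. So it is good by Lemma~\ref{lem:weight}.

Suppose that $M_j$ is good, and put $M=M_{j-1}$ and $\omega=\omega_j$. Choose a K-injective resolution $\oK M'\to\mathcal I$, and let $C$ be the cone of the map
\[
C_1=\cHom_\Lambda(M,M')\longrightarrow C_2=\cHom_{\Lambda^*}(\oK M,\mathcal I).
\]
This map commutes with precomposition by $\omega$. Since $M_j$ is good, $\omega$ is a quasi-isomorphism on $C$. Thus $C$ is quasi-isomorphic to the homotopy limit of the tower of shifts of $C$ with transition maps $\omega$. We show that the corresponding limits for $C_1$ and $C_2$ vanish.

The module $H^*(C_1)\omega$ is finitely generated over $\kk[\omega]$, and $|\omega|\ne0$. So in each degree, the image of $\omega^k$ on $H^*(C_1)$ is zero for large $k$, and the first limit vanishes. The second limit is the complex of maps to $\mathcal I$ from the homotopy colimit of $\oK M$ along $\oK(\omega)$. This colimit is acyclic by \eqref{eq:zero}. Hence $C$ is acyclic and $M_{j-1}$ is good. By descending induction, $\Lambda$ is good.

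\emph{The images.} As $\oK$ is fully faithful on $\thick(\Lambda\oplus S)$, it sends thick subcategories of it to thick subcategories. We know that $\thick(S)$ is sent onto $\per\Lambda^*$. By Corollary~\ref{cor:gen}, it remains to show that $\per\Lambda$ is sent onto $\thick_{\Lambda^*}(S)$.

Let $\sigma$ be an $\bM$-arc without spirals, and let $L$ have rank one. Then $\oX(\sigma,L)$ is perfect, and $\hr\sigma$ has no end at a closed puncture. By Theorem~\ref{thm:main} and Lemma~\ref{lem:compl}, $\oK(\oX(\sigma,L))$ is isomorphic to a weight graded module $\oY^{\red}$ killed by a power of $J^!$. By the dual of Lemma~\ref{lem:coh}, its cohomology has one summand for each crossing of $\hr\hr\sigma$ with $\bA^*$. The arc $\hr\hr\sigma$ has no spirals, so there are finitely many crossings. Hence $\oK(\oX(\sigma,L))\in\thick_{\Lambda^*}(S)$ by Lemma~\ref{lem:weight}. Taking $\sigma=\gamma_i$ shows that $\oK(\Lambda)\in\thick_{\Lambda^*}(S)$.

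Conversely, let $\sigma$ be obtained from $\gamma_i$ by moving its boundary ends to the next open points along the orientation of the boundary. Then $\hr\hr\sigma=\gamma_i$, which crosses $\bA^*$ only at $Z_i$. By Lemma~\ref{lem:weight}, $\oK(\oX(\sigma,L))$ is a shift of a simple module at $i$. If $i$ is special, the two tags give the two simple modules at $i$. So the image of $\per\Lambda$ contains $S$.
\end{proof}

\begin{example}
The algebra $\kk[x,y]/(xy)$, with any degrees $|x|$ and $|y|$, is neither smooth nor proper. Its surface is a sphere with two open punctures of degrees $|x|$ and $|y|$, and one closed puncture of degree $2-|x|-|y|$. Its quadratic dual is $\kk\langle u,v\rangle/(u^2,v^2)$. The Koszul functor exchanges the perfect and the finite-dimensional derived categories if and only if $|x|$ and $|y|$ are both nonzero. The dual needs to be completed exactly when $|x|+|y|=2$.
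\end{example}

\end{document}
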